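# A SHORT PROOF OF SAMPLE PATH LARGE DEVIATIONS FOR MULTICLASS FEEDFORWARD QUEUEING NETWORKS IN CRITICAL LOADING

Claude

*Autonomous unpublished manuscript*

We give a short, self-contained proof of Majewski's large deviation principle for the idle time, workload, departure, queue length and sojourn time processes of critically loaded feedforward networks with fifo and preemptive priority service. One increment estimate, obtained by comparison with a Lipschitz function, linearizes the service times, removes the high-priority workload and identifies queue lengths and sojourn times. The same argument covers the doubly infinite time axis, initially empty networks and classes with vanishing arrival rates. Two rate functions in the published statement need a correction, as an example shows.

**1. Introduction.** Puhalskii [9] established moderate deviations for single class queueing networks in critical loading. Majewski ([6], Theorem 2) proved the counterpart for multiclass feedforward networks whose nodes combine first in first out (fifo) and priority service. In his theorem, a large deviation principle for the centered arrival and service processes passes to the entire behavior of the network, on a time axis that may include the infinite past. The proof in [6] is a reduction. It applies an extended contraction principle to Theorems 4 and 5 of the separate paper [5], and the analysis of the queues lies in those two theorems.

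Here the result is proved from the definitions. The usual tools for such an analysis are a fluid limit, which shows that delays are small, followed by limit theorems for composition and for the centered inverse and supremum maps [10, 13]. We replace them by one estimate (Lemma 1): every cumulative process $F$ with critical rate $c$ satisfies

$$F(u)-F(t)=c(u-t)+o\bigl(|u-t|+(1+|t|)/d_k\bigr),$$

where $1/d_k$ is the scale of the workload. The estimate is uniform in $u$, so it can be used at an unknown time $u$ and then solved for that time. A rewriting of the fifo rule (Lemma 4) ensures that the rate by which we divide is positive. It also lets us treat both priority groups together.

The plan of combining pathwise convergence with a contraction principle is that of [6, 9]. Induction over the nodes appears in Peterson [7], in Chen and Shen [2] and in [6]. Our estimate is a two-sided form of Cruz's burstiness constraint [3], and Step 2 below is his backlog bound. The idea that a node behaves like a linear fluid model during one sojourn underlies Reiman's snapshot principle [11] and Bramson's approach to state space collapse [1]. Lemma 4 adapts the familiar description of waiting times in priority queues as first passage times; compare [12]. Lemmas 2 and 3 are known [4, 8], and we include their short proofs. Our description of [5] rests on its abstract and on the account in [6]. No result of either paper is used.

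Section 2 contains the notation and three general lemmas. Section 3 treats one queue, and Section 4 states and proves the theorem for networks. Section 5 shows that our two corrections to the printed formulas are necessary. The Appendix checks that the model is well defined, which [6] takes as part of the setup.

**2. Preliminaries.** We treat three settings at once:

- (a) The time axis is $\mathbb T=\mathbb R$, and convergence refers to $\|f\|:=\sup_{t\in\mathbb T}|f(t)|/(1+|t|)$.
- (b) The time axis is $\mathbb T=\mathbb R_+$, with the same norm.
- (c) The time axis is $\mathbb T=\mathbb R_+$, with uniform convergence on compacts.

All time variables range over $\mathbb T$. On $\mathbb R_+$ we put $f(0-):=f(0)$ and ignore conditions at $-\infty$.

Let $\mathcal F$ be the set of all real functions on $\mathbb T$, with the metrizable topology just described and the $\sigma$-algebra generated by the evaluations. Its subset $\mathcal D$ consists of the right continuous functions with left limits and finite *slopes*

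$$\underline f:=\lim_{t\to-\infty}f(t)/t,\qquad \overline f:=\lim_{t\to\infty}f(t)/t .$$

Balls in $\mathcal D$ are measurable, since suprema can be taken over rational times. We write $\mathcal D_0$, $\mathcal I$ and $\mathcal C$ for the sets of functions in $\mathcal D$ that have zero slopes, are nondecreasing and are continuous, respectively.

The functions in $\mathcal I\cap\mathcal C$ with positive slopes form $\mathcal I_{\rm inv}$. For $s\in\mathcal I_{\rm inv}$ put $s^{-1}(y):=\sup\{u:s(u)\le y\}$, so that $s(s^{-1}(y))=y$. For $f\in\mathcal D$ with $\underline f>0$ put $(\mathbf{sup}\,f)(t):=\sup_{u\le t}f(u)$. This function lies in $\mathcal I$, has slopes $\underline f$ and $\max\{\overline f,0\}$, and is continuous if $f$ is. The identity on $\mathbb T$ is $\mathrm{id}$.

Fix positive numbers $d=d_k\to\infty$ and put

$$\varepsilon:=(1+|t|)/d .$$

We usually suppress the index $k$. The symbols $o$ and $O$ refer to $k\to\infty$ and are *uniform in all time variables*. In setting (c), they are uniform as long as these variables stay bounded. For a sequence $F$ of functions, a number $c$ and $f\in\mathcal C$, we write

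$$F\sim(c,f)\quad\text{if}\quad d\,(F-c\,\mathrm{id})\to f .$$

Equivalently, $F(t)=ct+f(t)/d+o(\varepsilon)$. Note that $f(t)/d=O(\varepsilon)$.

LEMMA 1. *Let $F\sim(c,f)$ be nondecreasing. Uniformly in $t$, $u$ and $y\in[F(u-),F(u+)]$,*

$$y-F(t)=c(u-t)+o(|u-t|+\varepsilon). \tag{1}$$

*In particular, let $u$ and $y$ depend on $k$ and $t$, with $u$ bounded for bounded $t$ in setting* (c). *If $u-t=O(\varepsilon)$, or if $c>0$ and $y-F(t)=O(\varepsilon)$, then*

$$y-F(t)=c(u-t)+o(\varepsilon). \tag{2}$$

PROOF. Given $\delta>0$, choose a function $g$ with a finite Lipschitz constant $K$ and $\|f-g\|<\delta$. For instance, interpolate $f$ linearly on a fine grid in a long interval, and continue with the slopes of $f$. For large $k$ we have $\|d(F-c\,\mathrm{id})-g\|\le\delta$, and hence

$$|F(u)-F(t)-c(u-t)|\le\frac{K|u-t|+\delta(2+|t|+|u|)}{d}\le\frac{K+\delta}{d}\,|u-t|+2\delta\varepsilon .$$

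In setting (c), take the norm over an arbitrary bounded interval. The bound is continuous in $u$, so it also holds with $F(u\pm)$, and therefore with $y$, in place of $F(u)$. This proves (1). If $c>0$ and $y-F(t)=O(\varepsilon)$, then (1) gives $(c-o(1))|u-t|=O(\varepsilon)$. So $u-t=O(\varepsilon)$ in both cases, and (2) follows. $\square$

LEMMA 2. *If $x_k\to x$ in $\mathcal D$ and $\underline x>0$, then $\mathbf{sup}\,x_k\to\mathbf{sup}\,x$.*

PROOF. This is clear on $\mathbb R_+$. On $\mathbb R$, there are $\gamma>0$ and $K\ge1$ such that $f=x$, and $f=x_k$ for large $k$, satisfy $\|f\|\le K$ and $f(u)\le\gamma u$ for $u\le-K$. Put $M:=K+K/\gamma$. For $u<-M(1+|t|)$ we get $f(u)<-K(1+|t|)\le f(t)$. Thus only $|u|\le M(1+|t|)$ matters in $(\mathbf{sup}\,f)(t)$, and $\|\mathbf{sup}\,x_k-\mathbf{sup}\,x\|\le(1+M)\|x_k-x\|$. $\square$

Fix a normalizing sequence $b_k\to\infty$. Random elements $X_k$ satisfy a *large deviation principle* (LDP) with *good rate function* $I$ if $I$ is $[0,\infty]$-valued with compact level sets and every measurable set $B$ satisfies

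$$-\inf_{\operatorname{int}B}I\le\liminf_{k}\frac{\log P(X_k\in B)}{b_k}\le\limsup_{k}\frac{\log P(X_k\in B)}{b_k}\le-\inf_{\operatorname{cl}B}I .$$

LEMMA 3. *Let $S$ and $S'$ be metric spaces with $\sigma$-algebras, the balls of $S$ being measurable. Let $X_k\in S_k\subset S$ satisfy an LDP on $S$ with good rate function $I$. Let $\Gamma_k:S_k\to S'$ be measurable and $\Gamma:\{I<\infty\}\to S'$ continuous. Suppose that, along any subsequence, $z_k\in S_k$, $z_k\to z$ and $I(z)<\infty$ imply $\Gamma_k(z_k)\to\Gamma(z)$. Then $\Gamma_k(X_k)$ satisfies an LDP on $S'$ with good rate function*

$$J(f):=\inf\{I(z):\Gamma(z)=f\}. \tag{3}$$

PROOF. By compactness, a finite infimum in (3) is attained. So $\{J\le r\}=\Gamma(\{I\le r\})$ is compact. If $I(z)<\infty$ and $O\ni\Gamma(z)$ is open, the hypothesis provides an open ball $O_z$ around $z$ with $\Gamma_k(O_z\cap S_k)\subset O$ for all large $k$.

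For $O=\operatorname{int}B$ this gives $P(\Gamma_k(X_k)\in B)\ge P(X_k\in O_z)$, and the lower bound follows. For the upper bound take $O=S'\setminus\operatorname{cl}B$ and $r<\inf_{\operatorname{cl}B}J$. Finitely many balls $O_z$ cover $\{I\le r\}$. For large $k$, the event $\Gamma_k(X_k)\in B$ forces $X_k$ into the complement of their union, a closed measurable set on which $I>r$. $\square$

**3. Pathwise asymptotics for a single multiclass queue.** We use the model of [5, 6]. The finite set $\mathcal M$ of customer classes contains disjoint sets $\mathcal H$ and $\mathcal L$, whose classes have high and low preemptive priority. The other classes bypass the node. The *node primitives* are the cumulative arrivals $a\in\mathcal I^{\mathcal M}$ and the service functions $s\in\mathcal I_{\rm inv}^{\mathcal H\cup\mathcal L}$. On $\mathbb R_+$ they start at $0$. We call them *admissible* if

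$$\sum_{j\in\mathcal H\cup\mathcal L}\underline a_j/\underline s_j<1\qquad\text{and}\qquad\sum_{j\in\mathcal H}\overline a_j/\overline s_j<1 .$$

The first condition, void on $\mathbb R_+$, is the stability condition of [6]. The second keeps sojourn times finite and will hold automatically in Section 4.

The work brought by class $j$ is $A_j:=s_j^{-1}\circ a_j$, and $A^{\mathcal H}$, $A^{\mathcal L}$ denote its sums over the two groups. The idle times $U,Y$ and the workloads $V,W$ are

$$\begin{aligned}U&:=\mathbf{sup}(\mathrm{id}-A^{\mathcal H}),&\qquad V&:=A^{\mathcal H}-\mathrm{id}+U,\\ Y&:=\mathbf{sup}(U-A^{\mathcal L}),& W&:=A^{\mathcal L}-U+Y.\end{aligned}$$

Thus each group $\mathcal G$ is a queue with input $A$, cumulative capacity $C$ and workload $N=A-C+\mathbf{sup}(C-A)\ge0$, where

$$(\mathcal G,A,C,N)=(\mathcal H,A^{\mathcal H},\mathrm{id},V)\quad\text{or}\quad(\mathcal L,A^{\mathcal L},U,W).$$

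For $j\in\mathcal G$, the cumulative departures and the exit time of an observer arriving at time $t$ are

$$\begin{aligned}D_j(t)&:=\sup\{a_j(u):u\le t,\ A(u)\le A(t)-N(t)\},\\ Z_j(t)&:=\inf\{\tau\ge t:D_\ell(\tau)\ge a_\ell(t)\text{ for all }\ell\in\mathcal G\}.\end{aligned}$$

For $j\notin\mathcal H\cup\mathcal L$ put $D_j:=a_j$ and $Z_j:=\mathrm{id}$. The queue lengths are $Q:=a-D$.

The definition of $D$ inverts the input $A$, whose rate may be zero. The next lemma lets us invert a function with the rate of $C$ instead.

LEMMA 4. *The function $E:=C+N$ is nondecreasing, and for $j\in\mathcal G$,*

$$D_j(t)=\sup\{a_j(u):u\le t,\ E(u)\le C(t)\}. \tag{4}$$

*The supremum $\theta=\theta(t)$ of the times $u$ in* (4) *satisfies*

$$E(\theta-)\le C(t)\le E(\theta+),\qquad a_j(\theta-)\le D_j(t)\le a_j(\theta). \tag{5}$$

PROOF. Monotonicity follows from $E=A+\mathbf{sup}(C-A)$. For $u\le t$, the condition $A(u)\le A(t)-N(t)$ says that

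$$A(u)+C(v)-A(v)\le C(t)\qquad\text{for all }v\le t .$$

For $v\in[u,t]$ this always holds, because $A$ and $C$ are nondecreasing. For $v\le u$ it amounts to $E(u)\le C(t)$. This proves (4).

The times $u$ in (4) form an initial segment of $\mathbb T$. It is nonempty because $N(0)=0$ on $\mathbb R_+$ and $\underline E=\underline C>0$ on $\mathbb R$. This gives (5), where for $\theta=t$ we use $E\ge C$. $\square$

Now fix critical rates $\alpha\in\mathbb R_+^{\mathcal M}$ and $\sigma\in(0,\infty)^{\mathcal H\cup\mathcal L}$ with

$$\sum_{j\in\mathcal H\cup\mathcal L}\frac{\alpha_j}{\sigma_j}=1,\qquad\rho^{\mathcal L}:=\sum_{j\in\mathcal L}\frac{\alpha_j}{\sigma_j}>0. \tag{6}$$

Let $e^{\mathcal L}\in\mathbb R^{\mathcal M}$ be the indicator vector of $\mathcal L$, and put $\alpha^{\mathcal L}_j:=\alpha_je_j^{\mathcal L}/\rho^{\mathcal L}$.

THEOREM 1. *Consider a sequence of admissible node primitives with $a_j\sim(\alpha_j,\xi_j)$ for $j\in\mathcal M$ and $s_j\sim(\sigma_j,\eta_j)$ for $j\in\mathcal H\cup\mathcal L$. Put*

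$$x_j(t):=\frac{\xi_j(t)-\eta_j(\alpha_jt/\sigma_j)}{\sigma_j},\qquad x:=\sum_{j\in\mathcal H\cup\mathcal L}x_j .$$

*In setting* (a), *assume $\underline x<0$. Then, with $w:=x+\mathbf{sup}(-x)$,*

$$U\sim\Bigl(\rho^{\mathcal L},-\sum_{j\in\mathcal H}x_j\Bigr),\quad V\sim(0,0),\quad Y\sim(0,\mathbf{sup}(-x)),\quad W\sim(0,w),$$

*and for all $j\in\mathcal M$,*

$$Q_j\sim(0,\alpha_j^{\mathcal L}w),\qquad D_j\sim(\alpha_j,\xi_j-\alpha_j^{\mathcal L}w),\qquad Z_j\sim(1,e_j^{\mathcal L}w/\rho^{\mathcal L}).$$

REMARK 1. This deterministic statement takes the place of the result that [6] imports from [5].

PROOF. *Step 1: incoming work.* Let $j\in\mathcal H\cup\mathcal L$ and $r:=\alpha_j/\sigma_j\in[0,1]$. Then

$$s_j(A_j(t))-s_j(rt)=a_j(t)-s_j(rt)=\sigma_jx_j(t)/d+o(\varepsilon).$$

By (1) for $s_j$ at the times $rt$ and $A_j(t)$, the left side equals $(\sigma_j+o(1))(A_j(t)-rt)+o(\varepsilon)$. [In setting (c) these times are bounded for $t\le T$, because $s_j(T+1)>a_j(T)$ for large $k$.] Solving for $A_j(t)$ gives $A_j\sim(\alpha_j/\sigma_j,x_j)$.

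*Step 2: high-priority workload.* Let $0<\delta<\rho^{\mathcal L}$. Apply (1) to $A^{\mathcal H}$, whose rate is $1-\rho^{\mathcal L}$. For large $k$,

$$0\le V(t)=\sup_{u\le t}\bigl[A^{\mathcal H}(t)-A^{\mathcal H}(u)-(t-u)\bigr]\le\sup_{u\le t}\,(\delta-\rho^{\mathcal L})(t-u)+\delta\varepsilon=\delta\varepsilon .$$

Hence $V\sim(0,0)$, and the claim for $U=\mathrm{id}-A^{\mathcal H}+V$ follows.

*Step 3: low-priority workload.* Steps 1 and 2 give $d(U-A^{\mathcal L})\to-x$. Lemma 2 yields $dY\to\mathbf{sup}(-x)$, and so $dW\to w$.

*Step 4: queue lengths and departures.* The remaining claims are trivial for classes that bypass the node. Let $j$ belong to either group $\mathcal G$. By Steps 2 and 3, $N(t)=O(\varepsilon)$, and Lemma 1 applies to $C$ and to $E=C+N$ with the same rate $c>0$. This rate is $1$ for $\mathcal H$ and $\rho^{\mathcal L}$ for $\mathcal L$.

In view of (5), we can apply (2) at $u=\theta$, first to $E$ with $y=C(t)$ and then to $a_j$ with $y=D_j(t)$:

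$$N(t)=c(t-\theta)+o(\varepsilon),\qquad Q_j(t)=\alpha_j(t-\theta)+o(\varepsilon).$$

Therefore

$$Q_j(t)=\alpha_jN(t)/c+o(\varepsilon), \tag{7}$$

which proves the claims for $Q_j$ and for $D_j=a_j-Q_j$.

*Step 5: sojourn times.* Let $\delta>0$ and $\tau:=t+N(t)/c+\delta\varepsilon$. By (2), $C(\tau)=E(t)+c\delta\varepsilon+o(\varepsilon)\ge E(t)$ for large $k$. Then (4) gives $D_\ell(\tau)\ge a_\ell(t)$ for all $\ell\in\mathcal G$. Since $\delta$ was arbitrary,

$$0\le Z_j(t)-t\le N(t)/c+o(\varepsilon).$$

For $\mathcal G=\mathcal H$ the right side is $o(\varepsilon)$, as claimed. For $\mathcal G=\mathcal L$, choose $\ell\in\mathcal L$ with $\alpha_\ell>0$. By (2) for $D_\ell$, the definition of $Z_j$ and (7),

$$\alpha_\ell(Z_j(t)-t)+o(\varepsilon)=D_\ell(Z_j(t)+)-D_\ell(t)\ge Q_\ell(t)=\alpha_\ell N(t)/c+o(\varepsilon).$$

This is the matching lower bound. $\square$

**4. Large deviations for feedforward networks.** Consider nodes $i=1,\dots,n$ with priority groups $\mathcal H_i,\mathcal L_i\subset\mathcal M$, and write $\mathcal K_i:=\mathcal H_i\cup\mathcal L_i$. The *network primitives* are $a\in\mathcal I^{\mathcal M}$ and $s_i\in\mathcal I_{\rm inv}^{\mathcal K_i}$ for $i\le n$, again starting at $0$ on $\mathbb R_+$. From now on the first index of a queueing process refers to the node. Put $D_0:=a$, and let $U_i,V_i,Y_i,W_i,D_i,Q_i,Z_i$ be the processes of Section 3 for the node primitives $(D_{i-1},s_i)$.

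Fix $\alpha\in\mathbb R_+^{\mathcal M}$ and $\sigma_i\in(0,\infty)^{\mathcal K_i}$ such that (6) holds at every node. Define $\rho_i^{\mathcal L}$, $e_i^{\mathcal L}$ and $\alpha_i^{\mathcal L}$ accordingly, and put $G_{i,h}:=\sum_{j\in\mathcal K_i}\alpha^{\mathcal L}_{h,j}/\sigma_{i,j}$ for $h<i$. For $\xi\in\mathcal D^{\mathcal M}$ and $\eta_i\in\mathcal D^{\mathcal K_i}$, the limiting behavior is defined recursively by

$$\begin{aligned}
x_{i,j}(t)&:=\frac{\xi_j(t)-\eta_{i,j}(\alpha_jt/\sigma_{i,j})}{\sigma_{i,j}},\qquad\tilde X_i:=\sum_{j\in\mathcal K_i}x_{i,j},\\
\tilde Y_i&:=\mathbf{sup}\Bigl(-\tilde X_i+\sum_{h<i}G_{i,h}\tilde W_h\Bigr),\\
\tilde W_i&:=\tilde X_i-\sum_{h<i}G_{i,h}\tilde W_h+\tilde Y_i,\\
\tilde U_i&:=\sum_{j\in\mathcal H_i}\Bigl(-x_{i,j}+\sum_{h<i}\frac{\alpha^{\mathcal L}_{h,j}}{\sigma_{i,j}}\tilde W_h\Bigr).
\end{aligned} \tag{8}$$

On $\mathbb R$ this makes sense when every $\tilde X_i$ has a negative slope at $-\infty$, because then, inductively, every $\tilde W_i$ has slope $0$ there.

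THEOREM 2 (Majewski [6]). *Let $(\hat a_k,\hat s_{k,1},\dots,\hat s_{k,n})$, $k\in\mathbb N$, be random network primitives. Assume that their slopes at both ends almost surely equal deterministic vectors $\hat\alpha_k\ge0$ and $\hat\sigma_{k,i}>0$. Assume that*

$$X_k:=(\hat a_k-\hat\alpha_k\mathrm{id},\ \hat s_{k,1}-\hat\sigma_{k,1}\mathrm{id},\dots,\hat s_{k,n}-\hat\sigma_{k,n}\mathrm{id})$$

*satisfies an LDP on $\mathcal D_0^{\mathcal M}\times\mathcal D_0^{\mathcal K_1}\times\dots\times\mathcal D_0^{\mathcal K_n}$ with a good rate function $I$ that is finite only at tuples of continuous functions. Assume that $d_k\to\infty$ and that the finite limits*

$$\tilde\alpha:=\lim_k(\hat\alpha_k-d_k\alpha),\qquad\tilde\sigma_i:=\lim_k(\hat\sigma_{k,i}-d_k\sigma_i) \tag{9}$$

*exist. In setting* (a), *assume also that for all $k$ and $i$,*

$$\hat\rho_{k,i}:=\sum_{j\in\mathcal K_i}\frac{\hat\alpha_{k,j}}{\hat\sigma_{k,i,j}}<1,\qquad\tilde\rho_i:=\sum_{j\in\mathcal K_i}\Bigl(\frac{\tilde\sigma_{i,j}\alpha_j}{\sigma_{i,j}^2}-\frac{\tilde\alpha_j}{\sigma_{i,j}}\Bigr)>0. \tag{10}$$

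*Let $\hat\rho^{\mathcal H}_{k,i}$ and $\tilde\rho_i^{\mathcal H}$ be the same sums taken over $\mathcal H_i$. For $z=(\tilde a,\tilde s_1,\dots,\tilde s_n)$, evaluate* (8) *at $\xi=\tilde a+\tilde\alpha\,\mathrm{id}$ and $\eta_i=\tilde s_i+\tilde\sigma_i\mathrm{id}$.*

*Then, for every $i\le n$, each of the following sequences, formed from the $k$th primitives, satisfies an LDP with the same normalizing sequence and with the good rate function* (3) *for the indicated map $\Gamma$.*

| | Sequence | $\Gamma(z)$ |
|---|---|---|
| 1. | $d_kU_i-d_k(1-\hat\rho^{\mathcal H}_{k,i})\mathrm{id}$ | $\tilde U_i-\tilde\rho_i^{\mathcal H}\mathrm{id}$ |
| 2. | $d_kV_i$ | $0$ |
| 3. | $d_kY_i-d_k(1-\hat\rho_{k,i})\mathrm{id}$ | $\tilde Y_i-\tilde\rho_i\mathrm{id}$ |
| 4. | $d_kW_i$ | $\tilde W_i$ |
| 5. | $D_i-\hat\alpha_k\mathrm{id}$ | $\tilde a-\sum_{h\le i}\alpha_h^{\mathcal L}\tilde W_h$ |
| 6. | $Q_i$ | $\alpha_i^{\mathcal L}\tilde W_i$ |
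| 7. | $d_k(Z_i-\mathrm{id})$ | $e_i^{\mathcal L}\tilde W_i/\rho_i^{\mathcal L}$ |

8. *Every family of these sequences, from one or several nodes, satisfies the joint LDP in which $\Gamma$ is the corresponding family of maps.*

*These principles hold on the appropriate power of $\mathcal F$, and on each subspace that contains the sample paths and $\Gamma(\{I<\infty\})$.*

REMARK 2. The case $n=1$ is Theorem 1 of [6]. Settings (b) and (c) are the variants stated at the end of the theorems there. Since $\inf I=0$, the rate function in statement 2 is $0$ at the zero path and $\infty$ elsewhere.

REMARK 3. In [6], statement 5 has only the term $h=i$, and statement 7 lacks the factor $1/\rho_i^{\mathcal L}$. The printed formulas agree with ours when $i=1$ and when $\rho_i^{\mathcal L}=1$, respectively. Section 5 shows that both are false in general. We have also repaired two evident index misprints, in the definition of $\tilde Y_i$ and in statement 3.

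REMARK 4. The conclusions in [6] are stated on powers of $\mathcal D_0$. Under (10), the $\tilde X_i$ have slopes $-\tilde\rho_i$, so $\Gamma$ takes its values in these spaces. By Lemma A.1 the sample paths lie there too, with one proviso: $Z_i$ need not be right continuous, for instance when a high-priority customer interrupts a fluid. One may then pass to right limits, which does not affect convergence to a continuous limit and so leaves the theorem intact. Without (10) the workload can grow linearly, and $\mathcal D$ takes the place of $\mathcal D_0$.

PROOF OF THEOREM 2. Expanding the quotients $\hat\alpha_{k,j}/\hat\sigma_{k,i,j}$ by means of (9) gives

$$d_k(1-\hat\rho_{k,i})\to\tilde\rho_i,\qquad d_k(1-\hat\rho^{\mathcal H}_{k,i}-\rho_i^{\mathcal L})\to\tilde\rho_i^{\mathcal H}. \tag{11}$$

After discarding finitely many $k$, we thus have $d_k>0$ and $\hat\rho_{k,i}^{\mathcal H}<1$. Let $S_k$ be the set of centered tuples that become network primitives when the drifts $\hat\alpha_k\mathrm{id}$ and $\hat\sigma_{k,i}\mathrm{id}$ are added. Let $\Gamma_k$ map such a tuple to the chosen family of processes in the table. By Lemma A.1, every node has admissible primitives and $\Gamma_k$ is measurable. By Lemma 2, $\Gamma$ is continuous. It remains to check the convergence hypothesis of Lemma 3.

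Let $z_k\in S_k$ converge along a subsequence to $z$ with $I(z)<\infty$. Then $z$ is continuous. Add the drifts to $z_k$ and divide by $d_k$. By (9), the resulting primitives satisfy $a_j\sim(\alpha_j,\xi_j)$ and $s_{i,j}\sim(\sigma_{i,j},\eta_{i,j})$. The division leaves $U_i,V_i,Y_i,W_i,Z_i$ unchanged and divides $D_i,Q_i$ by $d_k$. For these divided primitives we claim that, componentwise,

$$D_i\sim\Bigl(\alpha,\ \xi-\sum_{h\le i}\alpha_h^{\mathcal L}\tilde W_h\Bigr). \tag{12}$$

This holds for $i=0$. If it holds for $i-1$, then Theorem 1 applies to node $i$ with $x=\tilde X_i-\sum_{h<i}G_{i,h}\tilde W_h$, since $\underline x=-\tilde\rho_i<0$ in setting (a). It gives $w=\tilde W_i$, relation (12) for $i$, and

$$U_i\sim(\rho_i^{\mathcal L},\tilde U_i),\quad V_i\sim(0,0),\quad Y_i\sim(0,\tilde Y_i),\quad W_i\sim(0,\tilde W_i),$$

$$Q_i\sim(0,\alpha_i^{\mathcal L}\tilde W_i),\qquad Z_i\sim(1,e_i^{\mathcal L}\tilde W_i/\rho_i^{\mathcal L}).$$

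Together with (9) and (11), these relations say that $\Gamma_k(z_k)\to\Gamma(z)$ in every row of the table and at every node. Lemma 3, with $S'$ the chosen subspace, yields all eight statements. $\square$

**5. Example: deterministic input processes.** We check the two corrections of Remark 3 by a calculation that does not use our theorems. Take $n=2$ and $\mathcal M=\{1,2\}$, with $\mathcal H_1=\{1\}$, $\mathcal L_1=\{2\}$, $\mathcal H_2=\varnothing$ and $\mathcal L_2=\mathcal M$. Let $d_k=k$, $g(t):=2\min\{\max\{t,0\},1\}$ and

$$\hat a_{k,1}=\tfrac k2\,\mathrm{id},\qquad\hat a_{k,2}=\tfrac k2\,\mathrm{id}+g,\qquad\hat s_{k,i,j}=(k+1)\,\mathrm{id}.$$

The hypotheses of Theorem 2 hold with $\alpha_j=\frac12$, $\tilde\alpha=0$ and $\sigma_{i,j}=\tilde\sigma_{i,j}=\tilde\rho_i=1$. The centered input is one fixed tuple $z$, and $I$ is $0$ at $z$ and $\infty$ elsewhere. An LDP with rate function (3) therefore forces the deterministic output to converge pointwise to $\Gamma(z)$.

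Here $\tilde X_1=\tilde X_2=g-\mathrm{id}$ and $G_{2,1}=1$, so $\tilde W_1(1)=1$ and $\tilde W_2=0$. For class 2, the printed statements 7 and 5 would give

$$k(Z_{1,2}(1)-1)\to1,\qquad D_{2,2}(1)-k/2\to2 .$$

The definitions, however, give $U_1=\frac{k+2}{2k+2}\,\mathrm{id}$, $W_1(1)=\frac1{k+1}$ and $Q_{1,2}(1)=1$. The work $W_1(1)$ is cleared at the rate of $U_1$, and $D_{2,2}\le D_{1,2}$. Hence

$$k(Z_{1,2}(1)-1)=\frac{2k}{k+2}\to2,\qquad D_{2,2}(1)-k/2\le g(1)-Q_{1,2}(1)=1 .$$

Both results contradict the printed formulas and agree with Theorem 2.

## APPENDIX: REGULARITY OF NETWORK BEHAVIOR

The following facts concern the model for fixed primitives. They involve no passage to critical load.

LEMMA A.1. *Let $(a,s)$ be admissible node primitives. Then $U,V,Y,W\in\mathcal D$, and each $Z_j$ is finite and nondecreasing with finite slopes. Moreover, $D_j\in\mathcal I$ and $D_j\le a_j$, with $\underline{D_j}=\underline a_j$ on $\mathbb R$ and $D_j(0)=0$ on $\mathbb R_+$. All these functions depend measurably on $(a,s)$.*

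*Suppose that the slopes of $(a,s)$ agree at both ends and give a total load $\hat\rho<1$ and a high-priority load $\hat\rho^{\mathcal H}$. Then $U,V,Y,W,D_j,Z_j$ have the slopes $1-\hat\rho^{\mathcal H},\,0,\,1-\hat\rho,\,0,\,\overline a_j,\,1$ at both ends.*

PROOF. The function $A_j$ lies in $\mathcal I$ and has slopes $\underline a_j/\underline s_j$ and $\overline a_j/\overline s_j$. The slope rule for $\mathbf{sup}$ gives the claims for $U,V,Y,W$. It also shows that $C,E\in\mathcal I$ have positive slopes, that $\underline E=\underline C$, and that $\overline E=\max\{\overline A,\overline C\}$. Under the last hypothesis, $\overline E=\overline C$.

Let $j\in\mathcal G$. By (5), $\theta$ has slopes $1$ and $\overline C/\overline E$, so $D_j$ has slopes $\underline a_j$ and $\overline a_j\overline C/\overline E$. By (4),

$$t\le Z_j(t)\le\inf\{\tau\ge t:C(\tau)\ge E(t)\}<\infty .$$

Thus $Z_j$ has slope $1$ at each end where the slopes of $E$ and $C$ agree. If $\overline E>\overline C$, then $\overline a_\ell>0$ for some $\ell\in\mathcal G$. The displayed upper bound and $D_\ell(Z_j(t)+)\ge a_\ell(t)$ then give $\overline{Z_j}=\overline E/\overline C$. Monotonicity, the bound $D_j\le a_j$ and the value $D_j(0)$ are immediate from the definitions.

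For right continuity of $D_j$, let $R(t)$ be the set of times $u$ in (4). As $t'\downarrow t$, the sets $R(t')$ decrease to $R(t)$, so $\theta(t')\downarrow\theta(t)$. If $\theta(t)\in R(t)$, then $D_j(t')\le a_j(\theta(t'))\to a_j(\theta(t))=D_j(t)$. Otherwise $\theta(t)\notin R(t')$ for $t'$ near $t$, and then $R(t')=R(t)$.

Finally, $A_j(t)\ge b$ is equivalent to $s_j(b)\le a_j(t)$, so $A_j(t)$ is measurable. The extrema that define $U,Y,\theta,Z_j$ at time $t$ can be restricted to rational times and $t$ itself. The value $D_j(t)$ is $a_j(\theta)$ if $E(\theta)\le C(t)$, and $a_j(\theta-)$ otherwise. Since $f(u)$ and $f(u-)$ are jointly measurable in $(f,u)\in\mathcal D\times\mathbb T$, all the maps are measurable. $\square$
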